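\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Ct}{\widetilde C}
\newcommand{\C}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\rho}{\varrho}
\newcommand{\carre}{\hfill$\square$}

\begin{document}

\title{Displacements of Levi flat boundaries of disc bundles -- A short proof of rigidity, and the exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\noindent\sffamily\bfseries\large Abstract}\\
A theorem of Diederich and Ohsawa asserts that the boundary of a disc bundle over a compact Riemann surface is rigid as a Levi flat hypersurface if its holonomy is uniformizing or abelian. For uniformizing and for elliptic holonomy we derive this from the maximum principle and the Schwarz lemma. In the other abelian cases the assertion needs correction: it is always false for parabolic holonomy, and for hyperbolic holonomy we determine exactly when it holds.
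\end{abstract}

\section*{Introduction}

Boundaries of holomorphic disc bundles are among the basic examples of compact Levi flat hypersurfaces (cf.\ \cite{DO85,Ba}). Let $C$ be a compact Riemann surface of genus at least $2$ with universal covering $\Ct$ and covering group $\pi_1$. Let $D\to C$ be the disc bundle defined by a homomorphism $\rho:\pi_1\to\Aut\D$ with image $\Gamma$, and let $P\supset D$ be the associated $\PP$-bundle. Diederich and Ohsawa \cite{DO} call $\del D$ \emph{rigid} if all nearby Levi flat hypersurfaces of $P$ are CR isomorphic to it. Their main theorem asserts rigidity if $\Gamma$ is abelian, or if $\Gamma$ is Fuchsian and $\D/\Gamma$ is $C$ or its conjugate $\overline C$.

Their method is to prove that both sides of a nearby hypersurface are $1$-convex and then to extend its Levi foliation to $P$. It draws on harmonic maps, Ivashkovich's extension theorem, the Remmert--Stein theorem and Weil's criterion for flat connections. Convexity and extension of foliations were later studied for general algebraic surfaces in \cite{Ca}, and an infinitesimal deformation theory of Levi flat hypersurfaces was developed in \cite{BI}.

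We replace the convexity and extension arguments by the following fact, which holds for every $\rho$ and needs no smallness assumption.

\begin{prop}[see Proposition \ref{straight}]
Let $S\subset P$ be a compact smooth Levi flat hypersurface which cuts each fiber transversally in a Jordan curve. Then the holonomy of its Levi foliation from one fiber to another is given by M\"obius transformations.
\end{prop}

The reason is that the M\"obius energy of these Jordan curves is a subharmonic function on $C$.

It turns out that \emph{the theorem of \cite{DO} is false as stated for some abelian groups}. We shall prove it wherever it is true and disprove it elsewhere. Recall that an abelian subgroup of $\Aut\D$ lies in a one-parameter group. After a conjugation, and passing to the upper half plane in the last two cases, $\rho(\gamma)$ then has one of the forms
\[
\begin{array}{lll}
\zeta\mapsto\chi(\gamma)\zeta, & |\chi|=1 & \text{(elliptic case, including trivial }\Gamma),\\
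\zeta\mapsto\zeta+p(\gamma), & p\text{ real},\ p\not\equiv0 & \text{(parabolic case)},\\
\zeta\mapsto\lambda(\gamma)\zeta, & \lambda>0,\ \lambda\not\equiv1 & \text{(hyperbolic case)}.
\end{array}
\]
A function $u$ on $\Ct$ has \emph{multiplier} $\lambda$ if $u\circ\gamma=\lambda(\gamma)u$ for all $\gamma\in\pi_1$. We say that $\rho$ \emph{uniformizes} $C$ (resp.\ $\overline C$) if there is a holomorphic (resp.\ antiholomorphic) bijection $k:\Ct\to\D$ with $k\circ\gamma=\rho(\gamma)\circ k$ for all $\gamma$.

\begin{thm}\label{main}
\begin{enumerate}
\item[1)] If $\rho$ uniformizes $C$ or $\overline C$, then $\del D$ is rigid in $P$.
\item[2)] In the elliptic case $\del D$ is rigid.
\item[3)] In the parabolic case $\del D$ is never rigid.
\item[4)] In the hyperbolic case $\del D$ is rigid if and only if
\begin{itemize}
\item[$(*)$] every real harmonic function on $\Ct$ with multiplier $\lambda$ or $\lambda^{-1}$ is the imaginary part of a holomorphic function with the same multiplier.
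\end{itemize}
For any $C$ and $\lambda$, condition $(*)$ holds for $\lambda^\tau$ for all real $\tau$ outside a discrete set. It fails for some pair $(C,\lambda)$ of genus $2$.
\end{enumerate}
\end{thm}

Statement 1) is the Fuchsian case in the sense in which it is used in \cite[\S3]{DO}, where the hypothesis is taken to mean that $D$ is the diagonal quotient of the bidisc. If the isomorphism $\D/\Gamma\simeq C$ is not required to be compatible with $\rho$, further bundles arise. The proof in \cite{DO} does not treat them, and for them we obtain only the sufficient condition of Proposition \ref{criterion}. We leave open whether $\del D$ is rigid for all non-elementary $\Gamma$.

Statements 1) and 2) are proved together, using only Proposition \ref{straight}, the Riemann mapping theorem and the Schwarz lemma. The two propositions of \S2 are needed only for 4).

The M\"obius energy is due to O'Hara \cite{OH} and Freedman--He--Wang \cite{FHW}. We use it in the form of the cosine formula of Doyle and Schramm (cf.\ \cite{KS}), written with the infinitesimal cross ratio of \cite{LO}. The work closest to our \S1 is that of Martino and Wang \cite{MW}, who combine this energy with holomorphic motions and cross ratios to prove uniqueness of energy minimizing curves. No result of these papers is needed below. The idea of recognizing the holonomy from a holomorphic section comes from \cite{DO}.

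\section{Levi flat hypersurfaces transverse to the fibers -- review and straightening}

For a homomorphism $\rho:\pi_1\to\Aut\PP$, let $P_\rho$ be the quotient of $\Ct\times\PP$ by the action $(z,\zeta)\mapsto(\gamma z,\rho(\gamma)\zeta)$. If $\rho$ preserves $\D$, the image of $\Ct\times\D$ is the disc bundle $D_\rho$. The leaves of $\del D_\rho$ are the images of the sets $\Ct\times\{t\}$, $t\in\del\D$, so the compact leaves correspond to the finite orbits of $\rho$ on $\del\D$.

If $\rho'$ is a second homomorphism and $A:\Ct\to\Aut\PP$ is a holomorphic map with
\begin{equation}\label{gauge}
A(\gamma z)\,\rho'(\gamma)=\rho(\gamma)\,A(z)\qquad(z\in\Ct,\ \gamma\in\pi_1),
\end{equation}
then $(z,\zeta)\mapsto(z,A(z)\zeta)$ induces a biholomorphism $P_{\rho'}\to P_\rho$. Hence each smooth $\rho'$-invariant Jordan curve gives a Levi flat hypersurface in $P_\rho$. We prove the converse. For $S\subset P_\rho$ and $z\in\Ct$, we write $S_z\subset\PP$ for the slice over $z$ of the preimage of $S$ in $\Ct\times\PP$.

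\begin{prop}\label{straight}
Let $S\subset P_\rho$ be a compact $\C^\infty$ Levi flat hypersurface, transverse to the fibers, all of whose slices are Jordan curves. Fix $z_0\in\Ct$ and put $\Lambda=S_{z_0}$. Then there are a homomorphism $\rho':\pi_1\to\Aut\PP$ preserving $\Lambda$ and a holomorphic map $A:\Ct\to\Aut\PP$ satisfying \eqref{gauge} and $A(z_0)=\mathrm{id}$, such that the lifted leaves of $S$ are the graphs of the maps $z\mapsto A(z)\zeta$, $\zeta\in\Lambda$. In particular $S_z=A(z)\Lambda$.
\end{prop}

\noindent{\em Proof:} The complex tangent line of $S$ is nowhere tangent to a fiber. Thus the Levi foliation is a flat connection on the circle bundle $S\to C$. Parallel transport over $\Ct$ gives a smooth map $f(z,t)$ from $\Ct\times\R/\mathbb Z$ to $\PP$, holomorphic in $z$, such that $f(z,\cdot)$ is a diffeomorphism onto $S_z$. Covering transformations permute the leaves, so
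\begin{equation}\label{equiv}
\rho(\gamma)f(z,t)=f(\gamma z,\gamma_*t)
\end{equation}
with diffeomorphisms $\gamma_*$ of the circle. Denoting the derivative in the circle variable by a dot, we put, for $s\neq t$,
\[
B(z,s,t)=\frac{\dot f(z,s)\,\dot f(z,t)}{(f(z,s)-f(z,t))^2},
\qquad
E(z)=\iint\bigl(|B|-\Re B\bigr)\,ds\,dt .
\]
The function $B$ does not change if $f$ is composed with a M\"obius transformation. It is therefore defined also where $f=\infty$. It is holomorphic in $z$ and has no zeros.

Near the diagonal, $b=(s-t)^2B$ is smooth and equals $1$ for $s=t$. Hence
\[
|b|-\Re b=\frac{(\Im b)^2}{|b|+\Re b}=O\bigl((s-t)^2\bigr).
\]
So the integrand of $E$ is bounded, locally uniformly in $z$, and $E$ is continuous. By \eqref{equiv} the expression $B\,ds\,dt$ is invariant under $(z,s,t)\mapsto(\gamma z,\gamma_*s,\gamma_*t)$, so that $E$ is a function on $C$. For fixed $s\ne t$ we have
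\begin{equation}\label{lap}
\del_z\del_{\bar z}\bigl(|B|-\Re B\bigr)=\frac{|\del_zB|^2}{4|B|}\geq0 .
\end{equation}
Therefore $E$ is subharmonic. Since $C$ is compact, $E$ is constant.

Now take any coordinate disc in $\Ct$. The mean of $|B|-\Re B$ over its boundary, minus the value at its center, is a nonnegative continuous function of $(s,t)$ for $s\neq t$. Its integral is $0$, so it vanishes. Thus $|B|-\Re B$ is harmonic in $z$, and \eqref{lap} shows that $B$ does not depend on $z$.

Since $B=\del_s\del_t\log(f(z,s)-f(z,t))$, we have for disjoint arcs $[s_1,s_2]$ and $[t_1,t_2]$
\[
\exp\int_{s_1}^{s_2}\!\!\int_{t_1}^{t_2}B\,dt\,ds
=\frac{(f(z,s_2)-f(z,t_2))\,(f(z,s_1)-f(z,t_1))}{(f(z,s_2)-f(z,t_1))\,(f(z,s_1)-f(z,t_2))}.
\]
So the cross ratio of any four leaves is independent of $z$. Let $A(z)$ be the M\"obius transformation which sends $f(z_0,t)$ to $f(z,t)$ for three fixed values of $t$. It is holomorphic in $z$, and $f(z,t)=A(z)f(z_0,t)$ for all $t$. By \eqref{equiv}, the transformation $\rho'(\gamma):=A(\gamma z)^{-1}\rho(\gamma)A(z)$ sends $f(z_0,t)$ to $f(z_0,\gamma_*t)$. Hence it is independent of $z$ and preserves $\Lambda$. The first of these properties also shows that $\rho'$ is a homomorphism. \carre

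\section{Stability of roundness}

From now on $D=D_\rho$ and $P=P_\rho$.

\begin{defn}[cf.\ \cite{DO}]
Fix a tubular neighborhood of $\del D$ in $P$. A \emph{displacement} of $\del D$ is a Levi flat hypersurface which is the graph of a section of the normal bundle. We call $\del D$ \emph{rigid} if every sufficiently small displacement is CR diffeomorphic to $\del D$.
\end{defn}

In \cite{DO} displacements are real analytic and their size is measured in $\C^2$. Our rigidity statements hold for all $\C^\infty$ displacements which are small in $\C^1$, while our counterexamples are real analytic and converge to $\del D$ in $\C^\infty$. So the choice of convention does not matter. A $\C^1$-small displacement is transverse to the fibers and its slices are Jordan curves. Hence Proposition \ref{straight} applies to it.

\begin{prop}\label{round}
If $\Gamma$ contains a hyperbolic element, then the slices of every sufficiently small displacement $S$ are round circles.
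\end{prop}

\noindent{\em Proof:} Let $\rho(\gamma)$ be hyperbolic. As $S$ tends to $\del D$ in $\C^1$, the slopes of its leaves tend to $0$ uniformly over compact subsets of $\Ct$. Following three leaves from $z_0$ to $\gamma z_0$, we see that $A(\gamma z_0)$ tends to the identity. So, for small $S$, the map $\rho'(\gamma)=A(\gamma z_0)^{-1}\rho(\gamma)$ has the form $w\mapsto\mu w$, $0<|\mu|<1$, in a suitable coordinate $w$ of $\PP$.

For $w\in\Lambda\setminus\{0,\infty\}$ the points $\mu^nw$ lie on $\Lambda$ and tend to $0$. Hence $0\in\Lambda$, and the lines $\R\mu^nw$ converge to the tangent line $\ell$ of $\Lambda$ at $0$. This forces $\mu\in\R$ and $w\in\ell$. Thus the Jordan curve $\Lambda$ is $\ell\cup\{\infty\}$, and every $S_z=A(z)\Lambda$ is a circle. \carre\medskip

We now use the upper half plane as the model of the fiber. The group $\mathrm{PSL}(2,\R)$ acts on the real vector fields $(u_0+u_1t+u_2t^2)\,\del_t$. Let $V\to C$ be the flat bundle of rank $3$ defined by this action and $\rho$. Its sections are equivariant triples $u=(u_0,u_1,u_2)$ of real functions on $\Ct$. We call $u$ \emph{harmonic} if the $u_j$ are harmonic. A holomorphic section $X$ of $V\otimes\Cp$ is a holomorphic vector field on $P$ tangent to the fibers, and so generates an automorphism $\exp X$ of $P$. Its imaginary part, taken coefficientwise, is a harmonic section of $V$.

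The next statement follows the familiar pattern by which infinitesimal rigidity implies rigidity (cf.\ \cite{We}).

\begin{prop}\label{criterion}
Suppose that $\Gamma$ contains a hyperbolic element and that every harmonic section of $V$ is the imaginary part of a holomorphic section of $V\otimes\Cp$. Then every sufficiently small displacement $S$ is the image of $\del D$ under an automorphism of $P$.
\end{prop}

\noindent{\em Proof:} For a small section $u$ of $V$ put
\[
Q(z,\zeta)=\Im\zeta-u_0(z)-u_1(z)\Re\zeta-u_2(z)|\zeta|^2 .
\]
Then $Q(\gamma z,g\zeta)=|g'(\zeta)|\,Q(z,\zeta)$ for $g=\rho(\gamma)$, as one checks on translations, dilations and $\zeta\mapsto-1/\zeta$. So the circles $Q(z,\cdot)=0$ form a hypersurface $S(u)\subset P$, and $S(0)=\del D$. The three coefficients are smooth coordinates on the space of circles near $\R\cup\{\infty\}$. By Proposition \ref{round}, $S=S(u)$ for a smooth section $u$ which is small in $\C^1$.

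Fix a conformal metric on $C$ and a fiber metric on $V$, and let $d$ and $\Delta$ act coefficientwise. The space $\mathcal H=\ker\Delta$ of harmonic sections has finite dimension. Choose holomorphic sections $X_w$, linear in $w\in\mathcal H$, with $\Im X_w=w$. For small $w$ and $u$ define $T(w,u)$ by
\[
(\exp X_w)\bigl(S(u)\bigr)=S\bigl(T(w,u)\bigr).
\]
The value of $T(w,u)$ at $z$ is a smooth function of $w$, $z$ and $u(z)$, so $T$ is a smooth map for the $\C^1$ norms. We have $T(0,0)=0$. Moreover $\del_wT(0,0)$ is the inclusion of $\mathcal H$, because to first order $\exp X_w$ moves a real point $t$ to the height $w_0+w_1t+w_2t^2$. By the implicit function theorem there is a small $w=w(u)$ for which $T(w,u)$ is $L^2$-orthogonal to $\mathcal H$. After applying $\exp X_w$ to $S$, we may therefore assume $u\perp\mathcal H$, with $u$ still small in $\C^1$.

Levi flatness of $S(u)$ means that
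\[
Q_{z\bar z}\,|Q_\zeta|^2=2\Re\bigl(Q_{z\bar\zeta}\,Q_\zeta\,Q_{\bar z}\bigr)-Q_{\zeta\bar\zeta}\,|Q_z|^2
\qquad\text{on }\{Q=0\}.
\]
Let $z$ vary in a compact set which projects onto $C$. Evaluate this equation at the three points $\zeta_j\in S_z$ near $j=-1,0,1$ with $\Re\zeta_j=j$. There $|Q_\zeta|$ is close to $1/2$, while $Q_z$ and $Q_{z\bar\zeta}$ are $O(|du|)$. Hence
\[
\Delta u_0+j\,\Delta u_1+|\zeta_j|^2\Delta u_2=O(|du|^2)\qquad(j=-1,0,1).
\]
The matrix of this system is close to a fixed Vandermonde matrix, so $|\Delta u|\leq K|du|^2$ with $K$ independent of $u$. The standard elliptic estimate on the orthogonal complement of $\ker\Delta$ now gives
\[
\|du\|_{L^2}\leq K'\|\Delta u\|_{L^2}\leq K'K\,\sup|du|\;\|du\|_{L^2}.
\]
As $\sup|du|$ is small, $du=0$. Thus $u\in\mathcal H\cap\mathcal H^\perp$, so $u=0$. \carre

\section{Proof of the rigidity theorem}

\noindent\textbf{The uniformizing and the elliptic case.}
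Suppose that $\rho$ uniformizes $\overline C$ by means of $k$, and let $\iota(\zeta)=1/\zeta$. Then $\iota\rho\iota$ uniformizes $C$ by means of $\bar k$, and $\iota$ identifies the two $\PP$-bundles together with their hypersurfaces. So in 1) we may assume that $k$ is biholomorphic. In 2) we put $k\equiv0$. In both cases $k:\Ct\to\D$ is holomorphic and $\rho$-equivariant, so it defines a section of $D$. A small displacement $S$ does not meet this section.

Take $A,\rho',\Lambda$ from Proposition \ref{straight}. The map $z\mapsto A(z)^{-1}k(z)$ is $\rho'$-equivariant and omits $\Lambda$. Its values thus lie in one component $\Omega$ of $\PP\setminus\Lambda$, and $\rho'$ preserves $\Omega$. Let $\psi:\D\to\Omega$ be a Riemann map. Since $\Lambda$ is smooth, $\psi$ extends to a diffeomorphism of the closures (see \cite[Ch.~3]{Po}; for real analytic $S$ this is the reflection principle). Put
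\[
\sigma=\psi^{-1}\rho'\psi:\pi_1\to\Aut\D,\qquad G_z=A(z)\circ\psi,\qquad h(z)=G_z^{-1}(k(z)).
\]
Then $h:\Ct\to\D$ is holomorphic and $\sigma$-equivariant, and
\begin{equation}\label{G}
G_{\gamma z}\circ\sigma(\gamma)=\rho(\gamma)\circ G_z .
\end{equation}
Hence $(z,t)\mapsto(z,G_z(t))$ induces a CR diffeomorphism $\del D_\sigma\to S$. It remains to show that $\sigma$ and $\rho$ are conjugate in $\Aut\D$.

The function $m(z)=G_z'(h(z))$ is holomorphic and has no zeros. By \eqref{G} and the invariance of the Poincar\'e metric,
\[
v=|m|\,\frac{1-|h|^2}{1-|k|^2}
\]
is a positive function on $C$. It satisfies
\begin{equation}\label{pick}
\del_z\del_{\bar z}\log v=\frac{|k'|^2}{(1-|k|^2)^2}-\frac{|h'|^2}{(1-|h|^2)^2}.
\end{equation}
In case 1) the right side is $\geq0$, by the Schwarz--Pick lemma for $h\circ k^{-1}$. In case 2) it is $\leq 0$. In both cases the maximum principle shows that $v$ is constant and that the right side of \eqref{pick} vanishes.

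In case 1) we have equality in the Schwarz--Pick lemma. So $h\circ k^{-1}$ is an automorphism of $\D$, and it conjugates $\rho$ to $\sigma$. In case 2) the map $h$ is constant, and we may choose $\psi$ so that $h\equiv0$. Then each $\sigma(\gamma)$ is a rotation, and $m$ is constant because $|m|=v$ is. Differentiating \eqref{G} at $0$ gives $\sigma=\rho$. This proves 1) and 2).

\medskip\noindent\textbf{The parabolic case.}
By the Hodge theorem there is a holomorphic function $H$ on $\Ct$ with $H\circ\gamma=H+p(\gamma)+iq(\gamma)$, where $q$ is real. For $\theta\in\R$ put
\[
p_\theta=p\cos\theta+q\sin\theta,\qquad A_\theta(z)\,t=e^{-i\theta}\bigl(t+iH(z)\sin\theta\bigr).
\]
The $p_\theta(\gamma)$ are the periods of the nonconstant harmonic function $\Re(e^{-i\theta}H)$, so $p_\theta\not\equiv0$. Thus $p$ and $q$ are linearly independent in $H^1(C,\R)$. The identity
\[
p_\theta+i(p+iq)\sin\theta=e^{i\theta}p
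\]
says that $A_\theta$ satisfies \eqref{gauge} with $\rho_\theta(\gamma)t=t+p_\theta(\gamma)$ in place of $\rho'$. Hence $A_\theta$ carries $\del D_{\rho_\theta}$ onto a real analytic Levi flat hypersurface $S^\theta\subset P$. As $\theta\to0$, $S^\theta$ tends to $S^0=\del D$ in $\C^\infty$.

Each $S^\theta$ has exactly one compact leaf, given by $t=\infty$, and this leaf is a copy of $C$. A CR diffeomorphism $S^\theta\to\del D$ restricts on it to some $\varphi\in\Aut C$. It also conjugates the holonomy germs at $\infty$, that is, $t\mapsto t+p_\theta(\gamma)$ to $t\mapsto t+p(\varphi_*\gamma)$. The sign of a translation tells from which side $\infty$ is attracting. So $p_\theta$ and one of $\pm\varphi^*p$ have the same sign at every point of the lattice $H_1(C,\mathbb Z)$. Two such linear forms are proportional.

The group $\Aut C$ is finite, whereas the lines $\R p_\theta$, $0\leq\theta<\pi$, are pairwise distinct. Therefore $S^\theta$ is not CR diffeomorphic to $\del D$ for any sufficiently small $\theta>0$. This proves 3).

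\begin{rem}
In \cite[\S3]{DO} it is claimed that two parabolic disc bundles in the same $P$ are related by fiberwise translations. This overlooks that the half planes may be rotated against each other, as they are for $S^\theta$. The hyperbolic case is treated there by reference to the parabolic one.
\end{rem}

\noindent\textbf{The hyperbolic case.}
Here the sections of $V$ are the triples $(u_0,u_1,u_2)$ with multipliers $\lambda,1,\lambda^{-1}$. If $u_1$ is harmonic, it is a constant and equals $\Im(iu_1)$. So $(*)$ gives the hypothesis of Proposition \ref{criterion}, and $\del D$ is rigid.

Conversely, let $u$ be a harmonic function violating $(*)$. Conjugating by $\zeta\mapsto-1/\zeta$ if necessary, we may assume that its multiplier is $\lambda$. Write $u=\Im F$ with $F$ holomorphic on $\Ct$. Then
\begin{equation}\label{affine}
F\circ\gamma=\lambda(\gamma)F+\beta(\gamma),\qquad\beta(\gamma)\in\R .
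\end{equation}
For $c\in\R$, the function $F-c$ has multiplier $\lambda$ exactly when all the maps $t\mapsto\lambda(\gamma)t+\beta(\gamma)$ fix $c$. So the violation of $(*)$ by $u$ means that these maps have no common fixed point in $\R$. Being increasing, they then have no finite orbit in $\R$.

For $\eps>0$, the map $A(z)t=t-\eps F(z)$ satisfies \eqref{gauge} with $\rho'(\gamma)t=\lambda(\gamma)t+\eps\beta(\gamma)$. It carries $\del D_{\rho'}$ onto the real analytic Levi flat hypersurface
\[
\{\Im\zeta=-\eps u(z)\}\cup\{\zeta=\infty\}\subset P,
\]
which tends to $\del D$ in $\C^\infty$ as $\eps\to0$. This hypersurface has one compact leaf, while $\del D$ has two. So $\del D$ is not rigid.

To see that $(*)$ can fail, we use the slit construction for dilation surfaces (cf.\ \cite{DFG}). For $j=0,1$ let $g_j(w)=2w-j$, and consider the torus $(\Cp\setminus\{j\})/\langle g_j\rangle$. Cut both tori along the image of one and the same short segment near $w=i$, and glue them crosswise. We obtain a Riemann surface $C$ of genus $2$. The coordinate $w$ continues to a holomorphic function $F$ on $\Ct$ whose monodromy group is generated by $g_0$ and $g_1$. Thus \eqref{affine} holds with a nontrivial $\lambda$. Since $g_0$ and $g_1$ have no common fixed point in $\R$, the function $\Im F$ violates $(*)$.

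Finally, let $C$ and $\lambda\not\equiv1$ be arbitrary, and let $\eta$ be a real harmonic function on $\Ct$ with periods $\log\lambda$. For $\tau\in\Cp$, the complex harmonic functions with multiplier $\lambda^\tau$ correspond to the kernel of
\[
L_\tau=e^{-\tau\eta}\,\Delta\,e^{\tau\eta}:W^{2,2}(C)\to L^2(C).
\]
These operators are Fredholm of index $0$ and depend polynomially on $\tau$. If $\tau$ is imaginary and $\lambda^\tau\not\equiv1$, such a harmonic function $u$ gives a function $|u|^2$ on $C$ with $\Delta|u|^2=2|du|^2$. Then $u$ is constant, hence $0$, and $L_\tau$ is invertible. By the analytic Fredholm theorem, a holomorphic family of Fredholm operators over $\Cp$ which is invertible at one point is invertible outside a closed discrete set. For real $\tau$ such that $L_\tau$ and $L_{-\tau}$ are invertible, $(*)$ holds trivially for $\lambda^\tau$. This proves 4). \hfill Q.E.D.

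\end{document}
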